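\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\numberwithin{equation}{section}

\begin{document}

\title[Davenport constants of finite groups]{On the small and the large Davenport constant \\ of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{product-one sequences, Davenport constant, cross number, rainbow cycles}
\subjclass[2020]{20D60, 11B75, 20M13, 05C38}

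\begin{abstract}
Let $m$ be the largest order of an element of a finite group $G$. The small Davenport constant $\mathsf d (G)$ is the greatest length of a sequence over $G$ in which no nonempty set of terms, in any order, multiplies to the identity. We prove that
\[
m-1 \ \le \ \mathsf d (G) \ \le \ 2m \log_2 |G| \, \ln (3 \log_2 |G|) \,.
\]
Thus the largest element order determines $\mathsf d (G)$ up to a nearly logarithmic factor, for every finite group. The upper bound comes from an estimate for cross numbers which is optimal up to the doubly logarithmic factor. We also show that the large Davenport constant $\mathsf D (G)$, the greatest length of an atom of the monoid of product-one sequences, is not bounded by any multiple of $\mathsf d (G)$. Metabelian groups satisfy $\mathsf D (G) \le (\mathsf d (G)+1)^2$, and the exponent $2$ cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction} \label{1}

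Let $G$ be a finite group, and let $\mathsf m (G)$ be the largest order of its elements. A sequence over $G$ is a finite multiset of elements of $G$. It is called product-one if some arrangement of its terms has product $1_G$, and product-one free if none of its nonempty subsequences is product-one. Two constants govern the monoid $\mathcal B (G)$ of product-one sequences. The small Davenport constant $\mathsf d (G)$ is the greatest length of a product-one free sequence, and the large Davenport constant $\mathsf D (G)$ is the greatest length of an atom of $\mathcal B (G)$. They enter the arithmetic of $\mathcal B (G)$, whose systematic study for non-abelian groups was begun by Oh (\cite{Oh20}; see \cite{Oh26} for the present state), the invariant theory of $G$ (\cite{CDG16, CDS18}), and the Erd\H{o}s--Ginzburg--Ziv problem for $G$ (\cite{Qu26}).

Suppose first that $G$ is abelian. Then $\mathsf D (G) = \mathsf d (G)+1$. The exact value is unknown in general, but its size is well understood. With $m = \mathsf m (G)$, a theorem of van Emde Boas and Kruyswijk (\cite{EK69}, see also \cite{Me90, AGP94}) gives
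\begin{equation} \label{abelian}
m \ \le \ \mathsf D (G) \ \le \ m \Big( 1 + \ln \frac{|G|}{m} \Big) \,.
\end{equation}
The proof uses characters. The same method bounds the cross number $\sum_i 1/\ord (g_i)$ of a zero-sum free sequence $g_1 \bdot \ldots \bdot g_{\ell}$ by $O(\log |G|)$ (\cite[Section 5.5]{GH06}).

For arbitrary finite groups the bounds in the literature are much weaker. Olson and White proved that $\mathsf d (G) \le |G|/2$ when $G$ is not cyclic (\cite{OW77}). After work of Gao, Li, and Peng (\cite{GLP14}), this was sharpened by Qu, Li, and Teeuwsen to $\mathsf d (G) \le |G|/p+p-2$, where $p$ is the least prime divisor of $|G|$ (\cite{QLT22}). For $p$-groups one can use the Loewy length of the modular group algebra (\cite{Di04}). Concerning the relation between the two constants, it is known that $\mathsf d (G)+1 \le \mathsf D (G) \le \mathsf d (G)+2|G'|-1$, where $G'$ is the commutator subgroup (\cite{Gr13}). Both constants have been determined for groups with a cyclic subgroup of index two and for non-abelian groups of order $pq$ (\cite{GG13, Gr13}). In these two families $\mathsf D (G) \le 2 \mathsf d (G)$.

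Section \ref{2} fixes notation and records the tools we need. In Section \ref{3} we prove our main result, an analogue of \eqref{abelian} for the small Davenport constant of every finite group. A product-one free sequence has cross number at most $2 \log_2 |G| \ln (3 \log_2 |G|)$, and hence
\[
\mathsf m (G) - 1 \ \le \ \mathsf d (G) \ \le \ 2 \, \mathsf m (G) \log_2 |G| \, \ln (3 \log_2 |G|)
\]
(Theorem \ref{3.3}). Moreover, such a sequence has almost exponentially many subsequence products in terms of its cross number (Theorem \ref{3.4}). The proofs use no structure theory of finite groups. Their closest relative is the bound of Alon, Buci\'c, Sauermann, Zakharov, and Zamir for rainbow cycles (\cite{ABSZZ25}), and Remark \ref{3.5} explains what we borrow from that circle of ideas. Section \ref{4} gives examples, among them $\ln \mathsf d (S_n) \sim \sqrt{n \ln n}$ for the symmetric groups. In Section \ref{5} we show that $\mathsf D (G)$ can be as large as $\mathsf d (G)^{2-o(1)}$, which is best possible for metabelian groups (Theorem \ref{5.4}), and we apply this to unions of sets of lengths in $\mathcal B (G)$.

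\bigskip
\centerline{\it From now on, $G$ is a finite group with $|G| \ge 2$, and its operation is written as multiplication.}

\section{Preliminaries} \label{2}

For integers $a$ and $b$, let $[a,b]$ be the set of integers $x$ with $a \le x \le b$. We write $C_n$ for a cyclic group of order $n$, and $\tau (n)$ for the number of positive divisors of $n$. We put $0 \log_2 0 = 0$, and we define an increasing function $f$ on $\N$ by
\[
f(1) = 0 \quad \text{and} \quad f (N) = 2 \log_2 N \, \ln (3 \log_2 N) \quad \text{for } N \ge 2 \,.
\]

\smallskip
\noindent
{\bf Sequences.} We follow the notation of \cite{Oh20}. Sequences are the elements of the free abelian monoid $\mathcal F (G)$, whose operation is denoted by $\bdot$, and $g^{[k]}$ consists of $k$ copies of $g$. Let $S = g_1 \bdot \ldots \bdot g_{\ell} \in \mathcal F (G)$. Then
\begin{itemize}
\item $|S| = \ell$ is its {\it length},
\item $\mathsf k (S) = \sum_{i=1}^{\ell} 1/\ord (g_i)$ is its {\it cross number}, and
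\item $\Pi (S)$ is the set of all products $g_{i_1} \cdots g_{i_s}$ with $s \ge 1$ and pairwise distinct indices $i_1, \ldots, i_s$.
\end{itemize}
So $S$ is product-one free precisely when $1_G \notin \Pi (S)$. An {\it atom} is a nonempty product-one sequence which cannot be partitioned into two nonempty product-one sequences.

\begin{lemma} \label{2.1}~
\begin{enumerate}
\item $\mathsf d (C_n) = n-1$ and $\mathsf d (C_2^n) = n$ for all $n \in \N$.
\item If $H \subset G$ is a subgroup, then $\mathsf d (H) \le \mathsf d (G)$. In particular, $\mathsf m (G) - 1 \le \mathsf d (G)$.
\item If $H \subset G$ is a normal subgroup, then $\mathsf d (H) + \mathsf d (G/H) \le \mathsf d (G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements are standard. For the third, join a product-one free sequence over $H$ to a lift of a product-one free sequence over $G/H$. Reduction modulo $H$ shows that a product-one subsequence contains none of the lifted terms. Hence it is empty.
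\end{proof}

\smallskip
\noindent
{\bf Random subsets.} Let $\ell \in \N$ and let $0 \le p \le 1$ be real. For a real function $F$ on the subsets of $[1,\ell]$, we set
\[
\E_p \, F(A) = \sum_{A \subset [1,\ell]} p^{|A|} (1-p)^{\ell - |A|} F(A) \,.
\]
This is the expectation when every index is put into $A$ independently with probability $p$. Giving each index its own probability and applying the chain rule yields the Margulis--Russo formula (\cite{Ru81}).

\begin{lemma} \label{2.2}
We have $\displaystyle \frac{d}{dp} \, \E_p \, F(A) = \sum_{i=1}^{\ell} \E_p \big( F (A \cup \{i\}) - F (A \setminus \{i\}) \big)$.
\end{lemma}

\smallskip
\noindent
{\bf Matroids.} In Section \ref{5} we use the base packing theorem of Edmonds (\cite{Ed65}).

\begin{lemma} \label{2.3}
Let $c \in \N$. A matroid on a finite set $E$ with rank function $\rk$ has $c$ pairwise disjoint bases if and only if $|E \setminus E_1| \ge c \, \big( \rk (E) - \rk (E_1) \big)$ for all $E_1 \subset E$.
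\end{lemma}

\section{The cross number of product-one free sequences} \label{3}

We begin with an inequality for arbitrary permutations $\sigma_1, \ldots, \sigma_{\ell}$ of a finite set $X$. For $Y \subset X$, we set
\[
\partial_i (Y) = |\sigma_i (Y) \setminus Y| \quad \text{and} \quad \partial (Y) = \sum_{i=1}^{\ell} \partial_i (Y) \,.
\]
We say that $Y$ {\it splits} a subset of $X$ if this subset meets both $Y$ and $X \setminus Y$. Each cycle of $\sigma_i$ which is split by $Y$ contains a point of $\sigma_i (Y) \setminus Y$. Thus $\partial_i (Y)$ is at least the number of such cycles.

Fix $x_0 \in X$. For $A \subset [1,\ell]$, let
\begin{equation} \label{reach}
R (A) = \big\{ \sigma_{i_s} \circ \ldots \circ \sigma_{i_1} (x_0) \mid s \ge 0 \ \text{and} \ i_1, \ldots, i_s \in A \ \text{are pairwise distinct} \big\} \,.
\end{equation}
The set $R(A)$ contains $x_0$ and increases with $A$. The next lemma bounds its rate of growth from below by its entire boundary, including the part coming from indices which already lie in $A$.

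\begin{lemma} \label{3.1}
For all $p$ with $0 \le p \le 1$, we have
\[
\frac{d}{dp} \, \E_p \log_2 |R(A)| \ \ge \ \E_p \, \frac{\partial \big( R(A) \big)}{|R(A)|} \,.
\]
\end{lemma}

\begin{proof}
Let $A \subset [1,\ell]$ and $i \in [1,\ell]$. We set $Y = R(A)$, $P = R (A \setminus \{i\})$, $Q = R (A \cup \{i\})$, and $t = \partial_i (Y)/|Y|$, so that $0 \le t \le 1$. By Lemma \ref{2.2}, it is enough to show that $\log_2 (|Q|/|P|) \ge t$. A point of $P$ is reached without the index $i$, and so $\sigma_i$ may be applied to it. This gives
\[
P \cup \sigma_i (P) \subset Q \,.
\]

\smallskip
\noindent
CASE 1. $i \notin A$.

Then $Y = P$, whence $|Q| \ge |P| + \partial_i (Y) = (1+t)|P|$. By concavity, $\log_2 (1+t) \ge t$.

\smallskip
\noindent
CASE 2. $i \in A$.

Then $Y = Q$. Since $\sigma_i (P) \subset Q$, we have $\sigma_i (Q) \setminus Q \subset \sigma_i (Q \setminus P)$. Therefore $t|Q| \le |Q| - |P|$, and $\log_2 (|Q|/|P|) \ge - \log_2 (1-t) \ge t$.
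\end{proof}

Let $S = g_1 \bdot \ldots \bdot g_{\ell} \in \mathcal F (G)$. For $X \subset G$, we denote by $\mathsf e_S (X)$ the number of pairs $(i, C)$, where $i \in [1,\ell]$ and $C = x \langle g_i \rangle$ is a left coset contained in $X$. In particular,
\begin{equation} \label{total}
\mathsf e_S (G) = \mathsf k (S) \, |G| \,.
\end{equation}

\begin{proposition} \label{3.2}
Let $S \in \mathcal F (G)$ be product-one free. Then $\mathsf e_S (X) \le |X| \, f (|X|)$ for every nonempty subset $X \subset G$.
\end{proposition}

\begin{proof}
Let $S = g_1 \bdot \ldots \bdot g_{\ell}$. We may suppose that $\ell \ge 1$. No term equals $1_G$, so $\mathsf e_S$ vanishes on sets with at most one element, and we may suppose that $|X| \ge 2$. Among the subsets of $X$ with at least two elements, choose $X_0$ such that
\[
\rho = \frac{\mathsf e_S (X_0)}{|X_0| \log_2 |X_0|}
\]
is maximal, and set $N = |X_0|$. Then
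\begin{equation} \label{dense}
\mathsf e_S (Y) \le \rho \, |Y| \log_2 |Y| \quad \text{for all } Y \subset X \,.
\end{equation}
Since $N \le |X|$, it suffices to prove that $\rho \le 2 \ln (3 \log_2 N)$.

For $i \in [1,\ell]$, we define a permutation $\sigma_i$ of $X_0$ by
\[
\sigma_i (x) = \begin{cases} x g_i & \text{if } x \langle g_i \rangle \subset X_0 \,, \\ x & \text{otherwise} \,. \end{cases}
\]
Its nontrivial cycles are the cosets $x \langle g_i \rangle$ contained in $X_0$. Let $Y \subset X_0$ have $y \ge 1$ elements. We count the cycles split by $Y$ and use \eqref{dense}. This gives
\begin{equation} \label{iso}
\begin{aligned}
\partial (Y) & \ge \mathsf e_S (X_0) - \mathsf e_S (Y) - \mathsf e_S (X_0 \setminus Y) \\
& \ge \rho \big( N \log_2 N - y \log_2 y - (N-y) \log_2 (N-y) \big) \ \ge \ \rho \, y \log_2 \frac{N}{y} \,.
\end{aligned}
\end{equation}

Fix $x_0 \in X_0$, let $R(A) \subset X_0$ be as in \eqref{reach}, and set $\psi (p) = \E_p \log_2 \big( N/|R(A)| \big)$. Lemma \ref{3.1} and \eqref{iso} show that $\psi' (p) \le - \rho \, \psi (p)$. Since $\psi (0) = \log_2 N$, we obtain
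\begin{equation} \label{decay}
\E_{1/2} \log_2 \frac{N}{|R(A)|} \ \le \ e^{-\rho/2} \log_2 N \,.
\end{equation}
Let $R^- (A)$ be defined as in \eqref{reach}, with the same point $x_0$ and with each $\sigma_i$ replaced by $\sigma_i^{-1}$. As sets, the cycles of $\sigma_i^{-1}$ are those of $\sigma_i$. Hence \eqref{iso} holds for the inverse permutations, and \eqref{decay} holds for $R^-$.

Now let $A \subset [1,\ell]$ and $B = [1,\ell] \setminus A$. We claim that
\[
R (A) \cap R^- (B) = \{x_0\} \,.
\]
Indeed, suppose that $x \ne x_0$ lies in this intersection. Each $\sigma_i$ either fixes a given point or multiplies it on the right by $g_i$. Since $x \in R(A)$, we have $x = x_0 u$, where $u$ is a nonempty product of terms $g_i$ with distinct indices in $A$. Since $x \in R^- (B)$, we have $x_0 = x v$, where $v$ is a product of terms $g_i$ with distinct indices in $B$. Thus $1_G = uv \in \Pi (S)$, a contradiction.

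The claim gives $|R(A)| + |R^- (B)| \le N+1 \le 3N/2$, whence $|R(A)| \, |R^- (B)| \le (3N/4)^2$. Therefore
\[
\log_2 \frac{N}{|R(A)|} + \log_2 \frac{N}{|R^- (B)|} \ \ge \ 2 \log_2 \frac{4}{3} \ > \ \frac{2}{3} \,.
\]
If $A$ is uniformly distributed, then so is $B$. Taking expectations and applying \eqref{decay} to both summands, we get $1/3 < e^{-\rho/2} \log_2 N$. This is the required bound for $\rho$.
\end{proof}

\begin{theorem} \label{3.3}~
\begin{enumerate}
\item Every product-one free sequence $S \in \mathcal F (G)$ satisfies
\[
\mathsf k (S) \ \le \ 2 \log_2 |G| \, \ln (3 \log_2 |G|) \,.
\]
\item We have
\[
\mathsf m (G) - 1 \ \le \ \mathsf d (G) \ \le \ 2 \, \mathsf m (G) \log_2 |G| \, \ln (3 \log_2 |G|) \,.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
1. Apply Proposition \ref{3.2} with $X = G$, and use \eqref{total}.

\smallskip
2. The lower bound is in Lemma \ref{2.1}. The upper bound follows from 1., because $|S| \le \mathsf m (G) \, \mathsf k (S)$ for every $S \in \mathcal F (G)$.
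\end{proof}

At a small cost in the constant, the order of $G$ can be replaced by the number of subsequence products.

\begin{theorem} \label{3.4}
Let $S \in \mathcal F (G)$ be product-one free, and let $M = |\Pi (S)| + 1$. Then
\[
\mathsf k (S) \ \le \ \log_2 M + f (M) \,.
\]
In particular, there is an absolute constant $c > 0$ such that $M \ge 2^{\, c \, \mathsf k (S)/\ln \mathsf k (S)}$ whenever $\mathsf k (S) \ge 2$.
\end{theorem}

\begin{proof}
Let $S = g_1 \bdot \ldots \bdot g_{\ell}$ with $\ell \ge 1$. We take $X = G$, $x_0 = 1_G$, and $\sigma_i (x) = x g_i$ for all $x \in G$. Then $|R (\emptyset)| = 1$ and $|R ([1,\ell])| = M$. A set $Y \subset G$ meets at least $|Y|/\ord (g_i)$ left cosets of $\langle g_i \rangle$, and each of these is either contained in $Y$ or split by $Y$. Hence, if $1 \le |Y| \le M$, Proposition \ref{3.2} gives
\[
\partial (Y) \ \ge \ \mathsf k (S) |Y| - \mathsf e_S (Y) \ \ge \ \big( \mathsf k (S) - f (M) \big) |Y| \,.
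\]
Integrating the inequality of Lemma \ref{3.1} from $p=0$ to $p=1$, we obtain $\log_2 M \ge \mathsf k (S) - f(M)$. The last assertion follows by solving for $M$.
\end{proof}

\begin{remark} \label{3.5}~

1. A basis of $C_2^n$ is product-one free and has cross number $\frac{1}{2} \log_2 |C_2^n|$. Thus both upper bounds in Theorem \ref{3.3} are optimal up to a factor $O(\log \log |G|)$. We do not know whether this factor can be removed.

\smallskip
2. A sequence of distinct involutions is product-one free exactly when its Cayley graph, with each edge coloured by its generator, has no rainbow cycle. The problem of bounding the degree of properly edge-coloured graphs without rainbow cycles is due to Keevash, Mubayi, Sudakov, and Verstra\"ete (\cite{KMSV07}). The bound $O(\log N \log \log N)$ for graphs on $N$ vertices was proved in \cite{ABSZZ25}. So for involutions Theorem \ref{3.3}.1 is, up to the constant, a consequence of that paper. For general elements, \cite{ABSZZ25} produces a relation $g_{i_1}^{\pm 1} \cdots g_{i_s}^{\pm 1} = 1_G$. The Davenport constant does not allow inverses, and this is why the orders of the terms must appear.

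Two steps in the proof of Proposition \ref{3.2} follow this line of work. One is the passage to a subset of maximal weighted density, which goes back to Koml\'os and Szemer\'edi (\cite{KS96}). The other is the random splitting of the colours (\cite{To24, ABSZZ25}). What we add is the counting of whole cosets in place of edges, which makes the boundary estimate \eqref{iso} valid in both directions, and the differential inequality of Lemma \ref{3.1}, which loses nothing when the orders are large.
\end{remark}

\section{Examples} \label{4}

By Theorem \ref{3.3}, we have $\mathsf d (G) = \mathsf m (G)^{1+o(1)}$ along every family of groups with $\mathsf m (G) \to \infty$ and $\log |G| = \mathsf m (G)^{o(1)}$. The first two examples are of this kind. The third lies at the other extreme, where the element orders are small.

\begin{example} \label{4.1}
Let $G$ be the symmetric group $S_n$ or the alternating group $A_n$. Landau (\cite{La03}) proved that $\ln \mathsf m (S_n) \sim \sqrt{n \ln n}$. The same holds for $A_n$, which contains a copy of $S_{n-2}$. Since $f (n!) = O (n \log^2 n)$, we obtain $\mathsf d (G) = O \big( \mathsf m (G) \, n \log^2 n \big)$ and
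\[
\mathsf d (G) = \exp \big( (1+o(1)) \sqrt{n \ln n} \, \big) \quad \text{as } n \to \infty \,.
\]
\end{example}

\begin{example} \label{4.2}
Let $G = \mathrm{GL}_n (\F_q)$ with $q^n \ge 3$. The powers of an element $g \in G$ are nonzero elements of the algebra $\F_q [g]$, which has dimension at most $n$. Together with the embedding $\F_{q^n}^{\times} \subset G$, this shows that $\mathsf m (G) = q^n-1$. Therefore
\[
q^n - 2 \ \le \ \mathsf d (G) \ \le \ 2 q^n \, n^2 \log_2 q \, \ln (3 n^2 \log_2 q) \,.
\]
\end{example}

\begin{example} \label{4.3}
Let $G$ be solvable, with composition factors of orders $p_1, \ldots, p_n$. Lemma \ref{2.1} gives $\mathsf d (G) \ge \sum_{i} (p_i - 1) \ge \log_2 |G|$. So for solvable groups of bounded exponent, $\mathsf d (G)$ lies between $\log_2 |G|$ and $O (\log |G| \log \log |G|)$. If $G$ has prime exponent $p$ and order $p^n$, then
\[
n (p-1) \ \le \ \mathsf d (G) \ \le \ 2 n p \, \log_2 p \, \ln (3 n \log_2 p) \,,
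\]
whatever the nilpotency class of $G$ may be.
\end{example}

\section{The large Davenport constant and the arithmetic of $\mathcal B (G)$} \label{5}

We now compare $\mathsf D (G)$ with $\mathsf d (G)$. The upper bound is an application of the usual inductive method.

\begin{proposition} \label{5.1}
If $G$ is solvable of derived length $t$, then $\mathsf D (G) \le (\mathsf d (G)+1)^t$.
\end{proposition}

\begin{proof}
For a finite group $H$, let $\mathsf D_o (H)$ be the least $s$ such that every $s$-tuple over $H$ has a nonempty subtuple whose product, in the given order, is $1_H$. If $H$ is abelian, then $\mathsf D_o (H) = \mathsf d (H)+1$. If $K \subset H$ is normal, then $\mathsf D_o (H) \le \mathsf D_o (H/K) \mathsf D_o (K)$. To see this, cut a tuple into $\mathsf D_o (K)$ consecutive segments of length $\mathsf D_o (H/K)$, choose in each a nonempty subtuple with product in $K$, and consider the tuple of these products. Applying this to the derived series and using Lemma \ref{2.1}, we get
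\[
s := \mathsf D_o (G') \le (\mathsf d (G)+1)^{t-1} \,.
\]

Let $U$ be a product-one sequence with $|U| > (\mathsf d (G)+1) s$, arranged so that its product is $1_G$. Cut off $s$ initial segments of length $\mathsf d (G)+1$, with products $h_1, \ldots, h_s$. The $j$-th segment contains a nonempty product-one subsequence $T_j$. Deleting $T_j$ changes the product of this segment to $c_j h_j$ with $c_j \in G'$. We set $c_j' = (h_1 \cdots h_{j-1}) c_j (h_1 \cdots h_{j-1})^{-1} \in G'$. If $J \subset [1,s]$ and all $T_j$ with $j \in J$ are deleted, then the remaining terms of $U$ have product $\prod_{j \in J} c_j'$, taken in increasing order. By the definition of $s$, this product is $1_G$ for some nonempty $J$. The deleted terms and the remaining terms then form two nonempty product-one sequences. Thus $U$ is not an atom.
\end{proof}

For the lower bound, let $r$ be a prime, $q = 2^r$, $n \ge 2$, and $V = \F_q^n$. We consider the metabelian group
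\[
G_{q,n} = V \rtimes \F_q^{\times} \,, \quad \text{where} \quad (v, \alpha)(v', \alpha') = (v + \alpha v', \alpha \alpha') \,.
\]
The element $x = (v,\alpha)$ acts on $V$ by $z \mapsto \alpha z + v$, and we call $\alpha_x = \alpha$ its {\it ratio}. If $\alpha_x \ne 1$, then $x$ has a unique fixed point $z_x$, and $v = (1-\alpha_x) z_x$. Products are given by
\begin{equation} \label{product}
(v_1, \alpha_1) \cdots (v_L, \alpha_L) = \Big( \sum_{j=1}^{L} \alpha_1 \cdots \alpha_{j-1} v_j , \ \alpha_1 \cdots \alpha_L \Big) \,.
\end{equation}

\begin{lemma} \label{5.2}
We have $\mathsf D (G_{q,n}) \ge (n+1)(q-1)$.
\end{lemma}

\begin{proof}
Let $m = q-1$, let $\omega$ generate $\F_q^{\times}$, let $v_1, \ldots, v_n$ be a basis of $V$, and let $v_0 = v_1 + \ldots + v_n$. Then $\sum_{i=0}^n \lambda_i v_i = 0$ holds if and only if $\lambda_0 = \ldots = \lambda_n$. We set $a = (0, \omega)$, $b_i = (v_i, \omega)$ for $i \in [0,n]$, and
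\[
U = b_0 \bdot \ldots \bdot b_n \bdot a^{[(n+1)(m-1)]} \,.
\]
Then $|U| = (n+1)m$. Since $b_i a^{m-1} = (v_i, 1)$, the sequence $U$ is product-one.

Suppose that a subsequence $T$ of $U$ contains $b_0$ and is arranged with product one. If $b_i$ occurs in $T$, let $y_i \in [0, |T|-1]$ be the number of terms preceding it. By \eqref{product}, we have $m \mid |T|$ and $\sum \omega^{y_i} v_i = 0$, where the sum runs over the $b_i$ occurring in $T$. Hence all $b_i$ occur, and the distinct integers $y_0, \ldots, y_n$ are congruent modulo $m$. This forces $|T| > nm$, so that $|T| = (n+1)m$ and $T = U$. Therefore $U$ is an atom.
\end{proof}

Theorem \ref{3.3} is too coarse to separate the two constants of $G_{q,n}$. We need a bound in which $q$ and $n$ are essentially added rather than multiplied. We set
\[
c = \lceil 3 r \ln (rn) \rceil \quad \text{and} \quad w = c + r^2 \,.
\]

\begin{lemma} \label{5.3}
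Let $k > 1$ be a divisor of $q-1$, and let $T$ be a sequence over $G_{q,n}$ all of whose terms have a ratio of order $k$. If $|T| \ge k + w (n+1)$, then $T$ is not product-one free.
\end{lemma}

\begin{proof}
For a nonempty affine $\F_q$-subspace $Z \subset V$, let $\nu (Z)$ be the number of terms $x$ of $T$ with $z_x \in Z$. Choose $Z$ such that $\nu (Z) - w \dim Z$ is maximal, and set $s = \dim Z$. Comparing $Z$ with $V$ and with its nonempty affine subspaces $Z_1$, we obtain
\begin{equation} \label{robust}
\nu (Z) \ge k + w (s+1) \quad \text{and} \quad \nu (Z) - \nu (Z_1) \ge w (s - \dim Z_1) \,.
\end{equation}
From now on we use only terms whose fixed points lie in $Z$. If $s=0$, then these are at least $k$ terms in a cyclic group of order $k$, and we are done. Suppose that $s \ge 1$, and let $W = Z - Z$, an $\F_q$-subspace of dimension $s$.

Affine independence of the fixed points defines a matroid on these terms. By \eqref{robust}, it has rank $s+1$ and satisfies the condition of Lemma \ref{2.3}. We set aside $c$ disjoint bases. The other terms form the {\it reserve}, which has at least $k + r^2 (s+1)$ terms.

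We shall build a word from left to right, and mark some disjoint pairs of adjacent terms in it. Suppose that a marked pair $x,y$ is preceded by terms whose ratios have product $\gamma$. By \eqref{product}, interchanging $x$ and $y$ adds
\[
\gamma (1-\alpha_x)(1-\alpha_y)(z_x - z_y) \in W
\]
to the first coordinate of the product, independently of what is done with the other marked pairs. Let $W_0$ be the $\F_2$-span of these vectors for the pairs marked so far, and let $W_1 = \{ u \in W \mid \F_q u \subset W_0 \}$ be the largest $\F_q$-subspace of $W_0$.

\smallskip
\noindent
{\bf CLAIM.} Let $x$ and $y$ be unused terms of one of the bases with $z_x - z_y \notin W_1$. Then we can append at most $r-1$ terms of the reserve, followed by the marked pair $x,y$, in such a way that $\dim_{\F_2} W_0$ increases by one.

\smallskip
Suppose that the Claim holds. It can be applied at most $rs$ times, so at least $k + r^2$ terms of the reserve always remain unused. We go through the $c$ bases in turn, and apply the Claim to the current basis for as long as possible. Let $\delta$ be the $\F_2$-codimension of $W_0$ in $W$ before a basis is treated, and let $\delta'$ be this codimension afterwards. Then $2 (\delta - \delta')$ terms of the basis have been used. The fixed points of its unused terms are affinely independent and lie in one coset of $W_1$, so there are at most $1 + \dim_{\F_q} W_1$ of them. Consequently
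\[
2 (\delta - \delta') \ \ge \ s - \dim_{\F_q} W_1 \ \ge \ \frac{\delta'}{r} \,, \quad \text{that is,} \quad \delta' \le \Big( 1 + \frac{1}{2r} \Big)^{-1} \delta \,.
\]
Initially $\delta = rs \le rn$. Since $\ln (1 + \frac{1}{2r}) > \frac{1}{3r}$, the codimension is less than $1$ after all $c$ bases have been treated. Thus $W_0 = W$.

All ratios are generators of the subgroup $C_k \subset \F_q^{\times}$. The subset products of any $k-1$ generators cover $C_k$, because a nonempty proper subset of $C_k$ is not invariant under a generator. Hence we can append further terms of the reserve so that the whole word has ratio $1$. Every term maps $Z$ to itself, so the product of the word is a translation by an element of $W$. Since $W_0 = W$, we can cancel this element by interchanging suitable marked pairs. This gives a nonempty product-one subsequence of $T$.

\smallskip
\noindent
{\it Proof of the Claim.} Take $r-1$ unused terms of the reserve, with ratios $\beta_1, \ldots, \beta_{r-1}$. Since $r$ is prime and $\beta_j \notin \F_2$, we have $\F_2 [\beta_j] = \F_q$. Define $M_0 = \F_2$ and $M_j = M_{j-1} + \beta_j M_{j-1}$. Then $M_j \ne M_{j-1}$ unless $M_{j-1} = \F_q$. Hence $M_{r-1} = \F_q$, which means that the subset products of $\beta_1, \ldots, \beta_{r-1}$ span $\F_q$ over $\F_2$.

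Let $\gamma$ be the ratio of the word built so far, and let $u = \gamma (1-\alpha_x)(1-\alpha_y)(z_x - z_y)$. Then $u \notin W_1$, so $\beta u \notin W_0$ for one of these subset products $\beta$. We append the corresponding terms and then the pair $x,y$.
\end{proof}

\begin{theorem} \label{5.4}~
\begin{enumerate}
\item Let $q = 2^r$, where $r$ tends to infinity through the primes. Then
\[
q - 2 \le \mathsf d (G_{q,q}) \le q^{1+o(1)} \quad \text{and} \quad \mathsf D (G_{q,q}) \ge q^2 - 1 \,.
\]
In particular, the ratio $\mathsf D (G)/\mathsf d (G)$ is unbounded.
\item As $G$ runs through the finite metabelian groups, we have
\[
\limsup_{\mathsf d (G) \to \infty} \ \frac{\log \mathsf D (G)}{\log \mathsf d (G)} = 2 \,.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
1. The lower bounds are given by Lemmas \ref{2.1} and \ref{5.2}. A product-one free sequence over $G_{q,n}$ has at most $rn$ terms of ratio $1$, since these lie in $V \cong C_2^{rn}$. Sorting the other terms by the order of their ratio and applying Lemma \ref{5.3}, we obtain
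\[
\mathsf d (G_{q,n}) \ \le \ rn + \tau (q-1) \big( q + w (n+1) \big) \,.
\]
For $n = q$ we have $w = O(r^2)$, and the divisor bound gives $\tau (q-1) = q^{o(1)}$.

\smallskip
2. This follows from 1. and from Proposition \ref{5.1} with $t \le 2$.
\end{proof}

We finally turn to factorizations. For $k \in \N$, let $\mathcal U_k (G)$ be the set of all $\ell \in \N$ such that some product of $k$ atoms of $\mathcal B (G)$ is also a product of $\ell$ atoms, and let $\rho_k (G) = \max \mathcal U_k (G)$. For $|G| \ge 3$, Oh proved that $\mathcal U_k (G)$ is a finite interval, that $\rho_k (G) \le k \mathsf D (G)/2$, and that $\rho_2 (G) = \mathsf D (G)$ (\cite[Theorem 5.5 and Proposition 5.6]{Oh20}). If $G$ is abelian, then this gives $\mathcal U_2 (G) = [2, \mathsf d (G)+1]$.

\begin{corollary} \label{5.5}~
\begin{enumerate}
\item If $|G| \ge 3$ and $G$ is solvable of derived length $t$, then $\rho_k (G) \le \frac{k}{2} \big( \mathsf m (G) f (|G|) + 1 \big)^t$ for all $k \in \N$.
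\item For every $\varepsilon > 0$, there are infinitely many metabelian groups $G$ for which $\mathcal U_2 (G)$ contains all integers from $2$ up to $\mathsf d (G)^{2 - \varepsilon}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine the quoted results with Theorem \ref{3.3} and Proposition \ref{5.1} for the first statement, and with Theorem \ref{5.4} for the second.
\end{proof}

\begin{remark} \label{5.6}
We have not proved an analogue of Theorem \ref{3.3} for $\mathsf D (G)$, and such a result would have consequences beyond sequences. Let $x_1 \cdots x_{\ell}$ be a shortest expression of an element $h \ne 1_G$ as a product of elements of a generating set of $G$. Then $x_1 \bdot \ldots \bdot x_{\ell} \bdot h^{-1}$ is an atom, because a proper product-one subsequence containing the last term would give a shorter expression of $h$. Thus $\mathsf D (G)$ exceeds the diameter of every connected Cayley digraph of $G$ (see also \cite{CDS18}). A bound $\mathsf D (G) \le \mathsf m (G) (\log |G|)^{O(1)}$ would therefore give the same bound for all these diameters.
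\end{remark}

\begin{thebibliography}{99}

\bibitem{AGP94} W.R. Alford, A. Granville, and C. Pomerance, \emph{There are infinitely many Carmichael numbers}, Ann. of Math. \textbf{139} (1994), 703--722.

\bibitem{ABSZZ25} N. Alon, M. Buci\'c, L. Sauermann, D. Zakharov, and O. Zamir, \emph{Essentially tight bounds for rainbow cycles in proper edge-colourings}, Proc. Lond. Math. Soc. \textbf{130} (2025); arXiv:2309.04460.

\bibitem{CDG16} K. Cziszter, M. Domokos, and A. Geroldinger, \emph{The interplay of invariant theory with multiplicative ideal theory and with arithmetic combinatorics}, in: Multiplicative Ideal Theory and Factorization Theory, Springer, 2016, 43--95.

\bibitem{CDS18} K. Cziszter, M. Domokos, and I. Sz\"oll\H{o}si, \emph{The Noether numbers and the Davenport constants of the groups of order less than 32}, J. Algebra \textbf{510} (2018), 513--541.

\bibitem{Di04} V. Dimitrov, \emph{On the strong Davenport constant of nonabelian finite $p$-groups}, Math. Balkanica \textbf{18} (2004), 131--140.

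\bibitem{Ed65} J. Edmonds, \emph{Lehman's switching game and a theorem of Tutte and Nash-Williams}, J. Res. Nat. Bur. Standards \textbf{69B} (1965), 73--77.

\bibitem{EK69} P. van Emde Boas and D. Kruyswijk, \emph{A combinatorial problem on finite abelian groups III}, Report ZW 1969-008, Mathematisch Centrum, Amsterdam, 1969.

\bibitem{GLP14} W. Gao, Y. Li, and J. Peng, \emph{An upper bound for the Davenport constant of finite groups}, J. Pure Appl. Algebra \textbf{218} (2014), 1838--1844.

\bibitem{GG13} A. Geroldinger and D.J. Grynkiewicz, \emph{The large Davenport constant I: Groups with a cyclic, index 2 subgroup}, J. Pure Appl. Algebra \textbf{217} (2013), 863--885.

\bibitem{GH06} A. Geroldinger and F. Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

\bibitem{Gr13} D.J. Grynkiewicz, \emph{The large Davenport constant II: General upper bounds}, J. Pure Appl. Algebra \textbf{217} (2013), 2221--2246.

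\bibitem{KMSV07} P. Keevash, D. Mubayi, B. Sudakov, and J. Verstra\"ete, \emph{Rainbow Tur\'an problems}, Combin. Probab. Comput. \textbf{16} (2007), 109--126.

\bibitem{KS96} J. Koml\'os and E. Szemer\'edi, \emph{Topological cliques in graphs II}, Combin. Probab. Comput. \textbf{5} (1996), 79--90.

\bibitem{La03} E. Landau, \emph{\"Uber die Maximalordnung der Permutationen gegebenen Grades}, Arch. Math. Phys. \textbf{5} (1903), 92--103.

\bibitem{Me90} R. Meshulam, \emph{An uncertainty inequality and zero subsums}, Discrete Math. \textbf{84} (1990), 197--200.

\bibitem{Oh20} J.S. Oh, \emph{On the algebraic and arithmetic structure of the monoid of product-one sequences}, J. Commut. Algebra \textbf{12} (2020), 409--433.

\bibitem{Oh26} J.S. Oh, \emph{The catenary degree of monoids of product-one sequences}, arXiv:2608.01500.

\bibitem{OW77} J.E. Olson and E.T. White, \emph{Sums from a sequence of group elements}, in: Number Theory and Algebra, Academic Press, 1977, 215--222.

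\bibitem{Qu26} Y. Qu, \emph{The Erd\H{o}s--Ginzburg--Ziv theorem for finite groups}, arXiv:2610.26122.

\bibitem{QLT22} Y. Qu, Y. Li, and D. Teeuwsen, \emph{On a conjecture of the small Davenport constant for finite groups}, J. Combin. Theory Ser. A \textbf{189} (2022), 105617.

\bibitem{Ru81} L. Russo, \emph{On the critical percolation probabilities}, Z. Wahrsch. Verw. Gebiete \textbf{56} (1981), 229--237.

\bibitem{To24} I. Tomon, \emph{Robust (rainbow) subdivisions and simplicial cycles}, Adv. Comb. (2024), Paper No. 1.

\end{thebibliography}

\end{document}
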